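\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathfrak{M}_{m,n}(\mathbb{R})}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rk}{\operatorname{rk}}

\title[Paraboloids in real matrix Schubert varieties]{On hyperbolic paraboloids in real matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee, Park and Yeon that the real matrix Schubert variety of a non-vexillary partial permutation is not minimal. If a minimal submanifold of a matrix space is invariant under rescaling rows and columns, then its slices along submatrices are minimal as well. A $2143$-pattern produces a slice that is a piece of the hyperbolic paraboloid $z=xy$, and the theorem follows. We also shorten their proof of minimality for Rothe diagrams of Grassmannian type with at most two components.
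\end{abstract}

\maketitle

\section{Introduction}

Rank conditions on matrices are a rich source of algebraic minimal cones. Let $\Mat$ be the Euclidean space of real $m\times n$ matrices, with $\langle A,B\rangle=\operatorname{tr}(A^TB)$. Bordemann, Choe and Hoppe \cite{BCH} and Kozhasov \cite{Koz} showed that the matrices of any fixed rank form a minimal submanifold of $\Mat$.

Lee, Park and Yeon \cite{LPY1} asked what happens when the rank of every upper-left $p\times q$ submatrix $A_{[p,q]}$ is prescribed. This leads to the submanifolds
\begin{align*}
X_\omega:=\left\{A\in\Mat\mid \rk A_{[p,q]}=\rk\omega_{[p,q]}\text{ for all }p,q\right\},
\end{align*}
indexed by partial permutations $\omega$. Replacing each equality by $\leq$ gives Fulton's matrix Schubert variety $\overline X_\omega$ \cite{Ful}. The main theorem of \cite{LPY1} says that a $2143$-pattern obstructs minimality, and our purpose is to give a simpler proof of it.

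\begin{mainthm1}[Theorem \ref{nonmin}]
For every partial permutation $\omega\in\Mat$ that is not vexillary, the submanifold $X_\omega$ fails to be minimal.
\end{mainthm1}

The original proof builds a normal frame out of minors and evaluates a Hessian on this frame, case by case, at specially chosen points. In \cite{LPY2}, the same authors proved the converse of Theorem 1 and gave two more proofs of the theorem itself. One goes through the third covariant derivative of the mean curvature vector. The shorter one \cite[Lemma 5.1 and Proposition 5.2]{LPY2} derives a formula for the second fundamental form at $\omega$, transports it to another point, splits the Gram matrix of a tangent frame into blocks, and inverts a $4\times4$ block. Each of the three proofs computes some part of the curvature of $X_\omega$.

Our proof avoids that computation. It rests on two observations. First, rescaling rows and columns preserves $X_\omega$, and it can be used to stretch all directions outside a given submatrix until they no longer contribute to the mean curvature. Minimality therefore passes to the slices obtained by freezing the entries outside that submatrix (Lemma \ref{slice}). Second, a $2143$-pattern produces a slice of the form
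\begin{align}\label{model}
\begin{pmatrix}
0&1&x\\
1&-1&0\\
y&0&xy
\end{pmatrix},
\end{align}
where the submatrix consists of the four corner entries. This is the hyperbolic paraboloid $z=xy$, which is not minimal. We work in the same three rows and columns of the pattern as \cite{LPY1,LPY2}, but we need no minors, no Gram matrix, and no formula for the second fundamental form.

In the opposite direction, \cite{LPY1} establishes minimality for a class $\widetilde{\mathfrak{Gr}}_2$ of vexillary partial permutations, recalled in Section \ref{minimality}, and deduces it for products of the corresponding varieties.

\begin{mainthm2}[Theorem \ref{min}]
The submanifold $X_\omega$ is minimal for every $\omega\in\widetilde{\mathfrak{Gr}}_2$.
\end{mainthm2}

We include a short proof of this result too. It keeps the two reflections used in \cite{LPY1}, which are modeled on the one in \cite{BCH}. The analysis of their action on normal vectors is replaced by the remark that a vector fixed by both is the direction of a line in $\overline X_\omega$. This argument does not reach all vexillary partial permutations. For those we refer to the proof by orthonormal bases of rank-one matrices in \cite[Section 3]{LPY2}. No result of \cite{LPY1} or \cite{LPY2} is used below.

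Section \ref{schubert} collects the definitions, and Section \ref{slices} contains the lemma on slices. Theorems 1 and 2 are proved in Sections \ref{nonminimality} and \ref{minimality}, independently of each other.

\section{Real matrix Schubert varieties}\label{schubert}

The material in this section is standard; see \cite{Ful} and \cite[Chapter 15]{MS}.

\subsection{Partial permutations and the Rothe diagram}

A \emph{partial permutation} is a matrix $\omega\in\Mat$ of zeros and ones with no two ones in the same row or column. Its \emph{extension} is the unique permutation $\tilde\omega$ of $\{1,\dots,m+n\}$ such that the matrix with ones at the positions $(i,\tilde\omega(i))$ has upper-left block $\omega$, the function $\tilde\omega(i)$ increases for $i>m$, and $\tilde\omega^{-1}(j)$ increases for $j>n$.

\begin{Def}
A \emph{$2143$-pattern} of $\omega$ is a choice of $i_1<i_2<i_3<i_4$ with
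\begin{align*}
\tilde\omega(i_2)<\tilde\omega(i_1)<\tilde\omega(i_4)<\tilde\omega(i_3).
\end{align*}
We call $\omega$ \emph{vexillary} if it has no such pattern.
\end{Def}

The \emph{Rothe diagram} of $\omega$ is
\begin{align*}
\D(\omega):=\left\{(i,j)\mid \tilde\omega(i)>j,\ \tilde\omega^{-1}(j)>i\right\}.
\end{align*}
The two monotonicity conditions force $i\leq m$ and $j\leq n$ for $(i,j)\in\D(\omega)$. Thus $\D(\omega)$ consists of the positions $(i,j)$ of $\omega$ for which the last row and the last column of $\omega_{[i,j]}$ are both zero.

\subsection{Matrix Schubert varieties}

Let $B_m^-$ and $B_n^+$ be the groups of invertible lower triangular $m\times m$ and upper triangular $n\times n$ matrices. The maps $A\mapsto\lambda A\mu$ with $\lambda\in B_m^-$ and $\mu\in B_n^+$ preserve the rank of each $A_{[p,q]}$. By Gaussian elimination they reduce any matrix to a partial permutation, and a partial permutation is determined by these ranks. Hence
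\begin{align*}
X_\omega=B_m^-\,\omega\,B_n^+.
\end{align*}
In particular, $X_\omega$ is preserved by rescaling rows and columns, by adding a multiple of a row to a later row, and by adding a multiple of a column to a later column.

Since rank is lower semicontinuous, $X_\omega$ is open in the closed set $\overline X_\omega$. As a locally closed orbit of a Lie group, it is an embedded submanifold, and
\begin{align}\label{tangent}
T_AX_\omega=\left\{\xi A+A\eta\mid \xi\text{ lower triangular},\ \eta\text{ upper triangular}\right\}.
\end{align}

\section{Slices of minimal submanifolds}\label{slices}

Let $M\subset\Mat$ be a submanifold with second fundamental form $\II$. For any curve $\gamma$ in $M$ with $\gamma(0)=A$ and $\gamma'(0)=V$, the vector $\II_A(V,V)$ is the part of $\gamma''(0)$ normal to $M$. The mean curvature vector is the trace of $\II$, and $M$ is \emph{minimal} if this vector vanishes everywhere. Minimality always refers to the ambient space $\Mat$.

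Fix a set $I$ of rows and a set $J$ of columns, and let $F$ be the space of matrices that vanish outside $I\times J$. We call a submanifold $S\subset M$ a \emph{slice} of $M$ if it lies in a translate of $F$ and
\begin{align*}
T_AS=T_AM\cap F\quad\text{for all }A\in S.
\end{align*}

\begin{lemma}\label{slice}
Suppose that $M$ is invariant under multiplying any row or column by a positive number. If $M$ is minimal, then so is every slice $S$ of $M$.
\end{lemma}

\begin{proof}
For $t\geq1$, let $g_t$ be the linear map that multiplies the rows outside $I$ and the columns outside $J$ by $t$. It preserves $M$, leaves the entries in $I\times J$ unchanged, and multiplies every other entry by $t$ or $t^2$.

Fix $A\in S$, an orthonormal basis $\{e_i\}$ of $T_AS$, and the orthogonal complement $W$ of $T_AS$ in $T_AM$. Since $W\cap F=0$, there is $c>0$ such that
\begin{align*}
|g_tw|\geq t\operatorname{dist}(w,F)\geq ct|w|\quad\text{for all }w\in W,\ t\geq1.
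\end{align*}
For each $t$, choose $w_j\in W$ so that $\{g_tw_j\}$ is an orthonormal basis of $g_tW$. Then $|w_j|\leq1/(ct)$. As $e_i\in F$, we have $g_te_i=e_i$ and $\langle e_i,g_tw_j\rangle=\langle e_i,w_j\rangle=0$. So the vectors $g_te_i$ and $g_tw_j$ form an orthonormal basis of $T_{g_tA}M=g_tT_AM$. Put
\begin{align*}
\nu_t:=\sum_i\II_A(e_i,e_i)+\sum_j\II_A(w_j,w_j).
\end{align*}
Applying $g_t$ to the geodesics of $M$ through $A$ with velocities $e_i$ and $w_j$, we see that the mean curvature vector of $M$ at $g_tA$ is the normal part of $g_t\nu_t$. By minimality $g_t\nu_t\in g_tT_AM$. Thus $\nu_t$ is both tangent and normal at $A$, so $\nu_t=0$. Letting $t\to\infty$ gives
\begin{align*}
\sum_i\II_A(e_i,e_i)=0.
\end{align*}
This sum is the part normal to $M$ of the mean curvature vector $H_S$ of $S$ at $A$. Hence $H_S\in T_AM$. Also $H_S\in F$, because $S$ lies in a translate of $F$. Therefore $H_S\in T_AS$, which means that $H_S=0$.
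\end{proof}

\section{Non-minimality}\label{nonminimality}

\begin{thm}\label{nonmin}
For every partial permutation $\omega\in\Mat$ that is not vexillary, the submanifold $X_\omega$ fails to be minimal.
\end{thm}

\subsection{A paraboloid in $X_\omega$}

Take any $2143$-pattern $i_1<i_2<i_3<i_4$ of $\omega$, and set
\begin{align*}
j_1:=\tilde\omega(i_2)\ <\ j_2:=\tilde\omega(i_1)\ <\ j_3:=\tilde\omega(i_4).
\end{align*}
Directly from the definitions, $(i_1,j_1)$ and $(i_3,j_3)$ lie in $\D(\omega)$. In particular $i_3\leq m$ and $j_3\leq n$, and $\omega$ has ones at $(i_1,j_2)$ and $(i_2,j_1)$.

Given $x,y\in\R$, perform three operations on $\omega$. Subtract row $i_1$ from row $i_2$. Then add $x$ times the sum of columns $j_1$ and $j_2$ to column $j_3$. Finally, add $y$ times the sum of rows $i_1$ and $i_2$ to row $i_3$. On the rows $i_1,i_2,i_3$ and columns $j_1,j_2,j_3$ the effect is
\begin{align*}
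\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}\to
\begin{pmatrix}0&1&0\\1&-1&0\\0&0&0\end{pmatrix}\to
\begin{pmatrix}0&1&x\\1&-1&0\\0&0&0\end{pmatrix}\to
\begin{pmatrix}0&1&x\\1&-1&0\\y&0&xy\end{pmatrix},
\end{align*}
which ends at (\ref{model}). No other entry changes, since the rows $i_1,i_2$ and the columns $j_1,j_2$ vanish outside this block. Write $E_{ij}$ for the matrix units and put $A_0:=\omega-E_{i_2j_2}$. We have shown that $X_\omega$ contains the surface
\begin{align*}
P:=\left\{A_0+xE_{i_1j_3}+yE_{i_3j_1}+xyE_{i_3j_3}\mid x,y\in\R\right\},
\end{align*}
which is congruent to the graph $z=xy$ in $\R^3$.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{nonmin}]
Let $F$ be the space of matrices that vanish outside $\{i_1,i_3\}\times\{j_1,j_3\}$, so that $P\subset A_0+F$. We check that $P$ is a slice of $X_\omega$ near $A_0$.

Let $(i,j)$ be $(i_1,j_1)$ or $(i_3,j_3)$. The matrix $A_0$ agrees with $\omega$ in row $i$ and in column $j$, and $(i,j)\in\D(\omega)$. Hence, for $\xi$ lower triangular and $\eta$ upper triangular,
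\begin{align*}
(\xi A_0+A_0\eta)_{ij}=\sum_{k\leq i}\xi_{ik}\omega_{kj}+\sum_{l\leq j}\omega_{il}\eta_{lj}=0.
\end{align*}
By (\ref{tangent}), the tangent vectors at $A_0$ vanish at two of the four positions of $F$. So $\dim(T_AX_\omega\cap F)\leq2$ for $A=A_0$, and by upper semicontinuity for all nearby $A\in X_\omega$. When $A\in P$, this intersection contains the plane $T_AP$. Therefore a neighborhood of $A_0$ in $P$ is a slice.

If $X_\omega$ were minimal, Lemma \ref{slice} would make the graph $z=xy$ minimal near the origin. But for this graph
\begin{align*}
(1+z_y^2)z_{xx}-2z_xz_yz_{xy}+(1+z_x^2)z_{yy}=-2xy,
\end{align*}
so the minimal surface equation fails wherever $xy\neq0$.
\end{proof}

\begin{rmk}
The same proof gives Theorem \ref{nonmin} for every weighted inner product $\sum c_{ij}A_{ij}B_{ij}$ with $c_{ij}>0$. Lemma \ref{slice} is unaffected, and $P$ becomes congruent to $z=\kappa xy$ for some $\kappa>0$.
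\end{rmk}

\section{Minimality}\label{minimality}

The class $\widetilde{\mathfrak{Gr}}_2$ of \cite{LPY1} consists of the partial permutations whose Rothe diagram equals that of a block matrix
\begin{align}\label{gr}
\begin{pmatrix}I_r&O\\O&O\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}I_{r_1}&O&O&O\\O&O&I_{r_2}&O\\O&O&O&O\end{pmatrix},
\end{align}
or of the transpose of such a matrix. Here $I_r$ is an identity matrix and the $O$'s are zero blocks.

\begin{thm}\label{min}
The submanifold $X_\omega$ is minimal for every $\omega\in\widetilde{\mathfrak{Gr}}_2$.
\end{thm}

\subsection{Essential rank conditions}

Call $(p,q)\in\D(\omega)$ a \emph{corner} if neither $(p+1,q)$ nor $(p,q+1)$ lies in $\D(\omega)$. The following lemma is due to Fulton \cite[Lemma 3.10]{Ful}; we recall its proof.

\begin{lemma}\label{corner}
If $\rk Y_{[p,q]}\leq\rk\omega_{[p,q]}$ at every corner $(p,q)$, then $Y\in\overline X_\omega$.
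\end{lemma}

\begin{proof}
From any position of $\D(\omega)$ one reaches a corner by steps down or to the right within $\D(\omega)$. Such steps do not change $\rk\omega_{[p,q]}$ and do not decrease $\rk Y_{[p,q]}$, so the inequality holds on $\D(\omega)$. If $(p,q)\notin\D(\omega)$, then the last row or the last column of $\omega_{[p,q]}$ contains a one. Deleting that row or column lowers the rank of $\omega_{[p,q]}$ by exactly one and that of $Y_{[p,q]}$ by at most one. Induction on $p+q$ finishes the proof.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{min}]
Transposition is an isometry, so we may assume that $\D(\omega)$ is the diagram of a matrix in (\ref{gr}). This diagram is a union of at most two rectangles, each reaching the last row of that matrix. So it has at most two corners, and they lie in the same row. By Lemma \ref{corner}, there are $p$ and $q_1\leq q_2$ such that
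\begin{align}\label{two}
\overline X_\omega=\left\{Y\mid \rk Y'\leq\rk\omega',\ \rk Y''\leq\rk\omega''\right\},
\end{align}
where $Y':=Y_{[p,q_1]}$ and $Y'':=Y_{[p,q_2]}$.

Fix $A\in X_\omega$, and let $H$ be the mean curvature vector at $A$. Let $R\in O(q_1)$ be the reflection whose fixed space is the row space of $A'$, and let $C\in O(p)$ be the reflection whose fixed space is the column space of $A''$. Consider the two linear isometries of $\Mat$ that replace the block $Y'$ by $Y'R$, respectively the block $Y''$ by $CY''$, and keep all other entries. Both fix $A$ and preserve $\rk Y'$ and $\rk Y''$. Hence both preserve $\overline X_\omega$, which agrees with $X_\omega$ near $A$, and so both fix $H$.

It follows that the rows of $H'$ lie in the row space of $A'$, and the columns of $H''$ lie in the column space of $A''$. By (\ref{two}), the line $A+tH$ lies in $\overline X_\omega$. Thus the normal vector $H$ is also tangent to $X_\omega$, and $H=0$.
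\end{proof}

\end{document}
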